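\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\pr{\operatorname{pr}}
\newcommand\dd{\mathrm{d}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\G{\mathcal{G}}
\newcommand\lcan{l^{\mathit{can}}}
\newcommand\Cycl{\mathop{\circlearrowleft}\limits}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

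\title{Dynamical $\ell$-matrices and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parmentier and Pujol that their
canonical $\ell$-matrix $\lcan$ solves the classical dynamical
Yang--Baxter equation of a Lie quasi-bialgebra. The graph of $\lcan$
consists of the endpoints of the solutions of a linear boundary value
problem on $[0,1]$, and the equation follows by integration by parts.
The Alekseev--Meinrenken theorem is not used: it is obtained as a special
case. The same paths trivialize the dual Lie algebroid, and the duality
theorem for the associated Poisson groupoids follows by reversing the
interval.
\end{abstract}
\maketitle

\section{Introduction}

Etingof and Varchenko~\cite{EV} interpreted the equivariant solutions of
the classical dynamical Yang--Baxter equation for a pair $\fl\subset\fg$
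as Poisson structures on a groupoid $U\times G\times U$, with $U$ open in
$\fl^*$. Li and Parmentier~\cite{LP} enlarged this class of structures,
and Parmentier and Pujol~\cite{PP} placed the resulting equations in the
setting of a Lie quasi-bialgebra $\G=(\fg,[\,,\,],\varpi,\varphi)$. The
unknown, called a \emph{dynamical $\ell$-matrix}, is a smooth family of
skew-symmetric maps $l_p\colon\fg^*\to\fg$, $p\in U$, such that
\begin{gather}
\tag{A}\label{A}
\Cycl_{(\xi,\eta,\zeta)}\Bigl(\la\zeta,\dd_pl(i^*\xi)\eta\ra
-\la\zeta,[l_p\xi,l_p\eta]\ra-\la\zeta,\varpi_{l_p\xi}\eta\ra\Bigr)
=\varphi(\xi,\eta,\zeta),\\
\tag{B}\label{B}
\dd_pl(\ad_z^*p)+\varpi_z+\ad_zl_p+l_p\ad_z^*=0
\end{gather}
for all $\xi,\eta,\zeta\in\fg^*$ and $z\in\fl$. Here $i$ is the inclusion
of $\fl$ in $\fg$, and $\circlearrowleft$ is the cyclic sum.

For $\fl=\fg$ quadratic, the function $\coth x-1/x$ of $\ad_p$ is a
solution. It appears in the work of Alekseev and Meinrenken~\cite{AM00},
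and in~\cite{EV,BFP} for simple Lie algebras. This fact, known as the
Alekseev--Meinrenken theorem, has been proved by an indirect
argument~\cite{ES}, by functional calculus on Jordan blocks~\cite{FP}, by
Clifford calculus~\cite{AM03}, and by the Dirac geometry of the
exponential map~\cite{ABM}. Its version for cocommutative Lie
quasi-bialgebras is in~\cite{EE}.

The main theorem of~\cite{PP} (Theorem~6.1 there) gives an explicit
analytic solution $\lcan$ when $\G$ is canonically compatible with a
reductive decomposition $\fg=\fl\oplus\fm$. Its proof splits~\eqref{A}
into three cases. The first is the Alekseev--Meinrenken theorem, and the
other two are checked by expanding and recombining nine expressions in the
double $\fd$ of $\G$. Pujol~\cite{P} later treated weaker hypotheses by a
different method: he derives a radial differential equation for the defect
in~\eqref{A}, and shows by induction on the degree that the defect
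vanishes.

The aim of this note is to prove the theorem of~\cite{PP} without cases,
without induction, and without the Alekseev--Meinrenken theorem. We write
$\xi+\lcan_p\xi$ as the endpoint of a path $X^\xi\colon[0,1]\to\fd$ with
\[
\dot X^\xi=[p,X^\xi]+i^*\xi .
\]
The path starts in a fixed lagrangian subalgebra, and its mean has no
component along $\fl$. One integration by parts gives
\[
\la\eta,\dd_p\lcan(\gamma)\xi\ra
=\int_0^1\bigl(\gamma,[X^\xi,X^\eta]\bigr)\,\dd t .
\]
When these expressions are summed cyclically as in~\eqref{A}, the
integrand becomes the derivative of $([X^\xi,X^\eta],X^\zeta)$, whose
value at $t=1$ is the rest of~\eqref{A} (see
Proposition~\ref{pr:paths}). It then remains to write down the path (see
Theorem~\ref{th:main}). We never differentiate the formula for $\lcan$,
and we need no addition formula for $\coth$.

The same paths give short proofs of the trivialization and duality
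theorems of~\cite{PP} (see Theorems~\ref{th:triv} and~\ref{th:dual}), and
of the existence of Pujol's more general solution (see
Proposition~\ref{pr:general}).

These theorems are thus due to~\cite{PP,P}, and only the proofs are
offered as new. Several ingredients have precedents. Paths with constant
covariant derivative and zero mean occur, together with the
Alekseev--Meinrenken function, in the propagator of the one-dimensional
Chern--Simons theory of Alekseev and Mn\"ev~\cite[\S2.3.2]{AMn}. Our
argument may be viewed as an elementary counterpart of their master
equation with boundary term. Covariant derivatives on an interval, with
lagrangian subalgebras as boundary conditions, are studied by Cabrera,
Gualtieri and Meinrenken~\cite{CGM}. The link between dynamical
$r$-matrices, Dirac structures and lagrangian subalgebras is due to Liu
and Xu~\cite{LX}. Finally, the conditions we impose on the paths
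correspond to identities satisfied by $\lcan$ in~\cite[Lemma~6.4]{PP}
and~\cite[\S2.2]{P}. To our knowledge, it had not been observed that they
imply~\eqref{A} directly.

Section~\ref{sec:lqb} translates the hypotheses and equation~\eqref{A}
into the double. Section~\ref{sec:paths} contains the integration by
parts, and section~\ref{sec:can} completes the proof of the main theorem.
Section~\ref{sec:dual} treats duality.

\section{Lie quasi-bialgebras}\label{sec:lqb}

This section fixes the conventions, which are those of~\cite{PP}.

\subsection{Notations}
Vector spaces are finite dimensional over $\mathbb R$ or $\mathbb C$, and
$\ad_x^*$ is the transpose of $\ad_x$. Let $\fg$ be a Lie algebra, let
$\varpi$ be a $1$-cocycle on $\fg$ with values in the skew-symmetric maps
$\fg^*\to\fg$, and let $\varphi\in\wedge^3\fg$. The quadruple
$\G=(\fg,[\,,\,],\varpi,\varphi)$ is a \emph{Lie
quasi-bialgebra}~\cite{D} if the formulas
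\[
[x,\xi]=\varpi_x\xi-\ad_x^*\xi,\qquad
[\xi,\eta]=\la\eta,\varpi_\bullet\xi\ra+\varphi(\xi,\eta,\cdot)
\qquad(x\in\fg,\ \xi,\eta\in\fg^*)
\]
extend the bracket of $\fg$ to a Lie bracket on the \emph{double}
$\fd=\fg\oplus\fg^*$. The symmetric form
$(x+\xi,y+\eta)=\la\xi,y\ra+\la\eta,x\ra$ is invariant, so that
$([u,v],w)$ is alternating in $u,v,w\in\fd$.

Let $\fg=\fl\oplus\fm$ be a \emph{reductive decomposition}, that is,
$[\fl,\fl]\subset\fl$ and $[\fl,\fm]\subset\fm$. Let $\fs$ and $\fn$ be
the annihilators of $\fm$ and $\fl$ in $\fg^*$. Then
\begin{equation}\label{eq:four}
\fd=\fl\oplus\fm\oplus\fs\oplus\fn ,
\end{equation}
and the form pairs $\fl$ with $\fs$ and $\fm$ with $\fn$. All projections
$\pr$ refer to~\eqref{eq:four}, and $\xi=\xi_\fs+\xi_\fn$ for
$\xi\in\fg^*$. We identify $\fl^*$ with $\fs$, so that $i^*\xi=\xi_\fs$.
We set
\[
\fh=\fl\oplus\fn,\qquad \fk=\fl\oplus\fs .
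\]
The subspace $\fh$ is lagrangian, and the orthogonal of $\fk$ is
$\fk^\perp=\fm\oplus\fn$.

Since $\fg$ is an isotropic subalgebra, expanding the right-hand side
below shows that~\eqref{A} is the same as
\begin{equation}\label{eq:Adouble}
\Cycl_{(\xi,\eta,\zeta)}\la\zeta,\dd_pl(\xi_\fs)\eta\ra
=\bigl([\xi+l_p\xi,\eta+l_p\eta],\zeta+l_p\zeta\bigr).
\end{equation}

\subsection{Compatibility with a reductive decomposition}
The Lie quasi-bialgebra $\G$ is \emph{canonically compatible} with
$\fg=\fl\oplus\fm$, in the sense of~\cite{PP}, when both of the following
conditions hold:
\begin{align}
\tag{H1}\label{H1}
\varpi_\fl&=0,&\varphi(\fn,\fn,\fn)&=0,\\
\tag{H2}\label{H2}
\la\fs,\varpi_\bullet\fs\ra&=0,&\varphi(\fs,\fs,\fn)&=0.
\end{align}

\begin{lem}\label{lm:hyp}
Condition~\eqref{H1} holds if and only if $\ad_\fl$ preserves the four
summands of~\eqref{eq:four} and $\fh$ is a subalgebra.
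Condition~\eqref{H2} holds if and only if $[\fs,\fs]\subset\fl$.
\end{lem}

\begin{proof}
We have $\varpi_\fl=0$ exactly when $[\fl,\fg^*]\subset\fg^*$. In that
case $\fl$ acts on $\fg^*$ by the coadjoint action, which preserves $\fs$
and $\fn$. Then $([\fl,\fh],\fh)=0$, so the lagrangian subspace $\fh$ is a
subalgebra if and only if $([\fn,\fn],\fn)=\varphi(\fn,\fn,\fn)$ vanishes.
Condition~\eqref{H2} says that $[\fs,\fs]$ is orthogonal to
$\fg\oplus\fn$, and the orthogonal of $\fg\oplus\fn$ is $\fl$.
\end{proof}

Under both conditions, $\fk$ is therefore a subalgebra. It is the double
of $(\fl,[\,,\,],0,\pr_\fl^{\otimes3}\varphi)$. For $p\in\fs$, the
operator $\ad_p$ maps $\fl$ to $\fs$ and $\fs$ to $\fl$. Being
skew-symmetric, it also preserves $\fk^\perp$.

\section{Paths in the double}\label{sec:paths}

In this section we assume~\eqref{H1} only, and we give a sufficient
condition for~\eqref{A}. A \emph{path} is a smooth map $[0,1]\to\fd$. We
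write $\dot X$ for its derivative and $\int X$ for $\int_0^1X(t)\,\dd t$.
The derivative with respect to $p$ in the direction $\gamma\in\fs$ is
written $\partial_\gamma$.

\begin{defn}
Let $U\subset\fs$ be open, and let $l_p\colon\fg^*\to\fg$, $p\in U$, be
linear maps. A \emph{system of paths} for $l$ is a family of paths
$X^\xi=X^\xi_p$, linear in $\xi\in\fg^*$ and smooth in $(p,t)$, such that
\begin{itemize}
\item[(P1)] $\dot X^\xi=[p,X^\xi]+\xi_\fs$;
\item[(P2)] $X^\xi(0)\in\fh$;
\item[(P3)] $\int X^\xi$ is orthogonal to $\fs$, that is,
$\pr_\fl\int X^\xi=0$;
\item[(P4)] $X^\xi(1)=\xi+l_p\xi$.
\end{itemize}
\end{defn}

\begin{prop}\label{pr:paths}
If $l$ has a system of paths, then $l_p$ is skew-symmetric,
\begin{equation}\label{eq:var}
\la\eta,\dd_pl(\gamma)\xi\ra=\int\bigl(\gamma,[X^\xi,X^\eta]\bigr)
\end{equation}
for all $\gamma\in\fs$ and $\xi,\eta\in\fg^*$, and $l$
satisfies~\eqref{A}.
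\end{prop}

The proof rests on three rules of calculus. Given $p\in\fs$, we call
$\dot X-[p,X]$ the \emph{forcing term} of a path $X$.

\begin{lem}\label{lm:rules}
Let $X$ and $Y$ be paths with forcing terms $u$ and $v$. Then
\begin{equation}\label{eq:green}
\bigl(X(1),Y(1)\bigr)-\bigl(X(0),Y(0)\bigr)=\int(u,Y)+\int(X,v).
\end{equation}
The path $[X,Y]$ has forcing term $[u,Y]+[X,v]$. If $X$ depends smoothly
on $p$, then $\partial_\gamma X$ has forcing term
$[\gamma,X]+\partial_\gamma u$.
\end{lem}

\begin{proof}
These are three instances of the product rule. They use, in this order,
that $\ad_p$ is skew-symmetric, that it is a derivation, and that it is
linear in $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:paths}]
Write $X,Y,Z$ for $X^\xi,X^\eta,X^\zeta$. We apply~\eqref{eq:green} three
times. All the paths involved start in $\fh$, because $\fh$ is a
subalgebra which does not depend on $p$. As $\fh$ is isotropic, the term
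at $t=0$ always vanishes.

For the pair $X,Y$, both integrals vanish by (P3). Hence
$(\xi+l_p\xi,\eta+l_p\eta)=0$, which means that $l_p$ is skew-symmetric.

Next take the pair $\partial_\gamma X,Y$. The path $\partial_\gamma X$
ends at $\dd_pl(\gamma)\xi\in\fg$ and has forcing term $[\gamma,X]$, so
\[
\la\eta,\dd_pl(\gamma)\xi\ra
=\int\bigl([\gamma,X],Y\bigr)+\partial_\gamma\int(X,\eta_\fs).
\]
The last term is zero by (P3), and we obtain~\eqref{eq:var}.

Finally, the pair $[X,Y],Z$ gives
\[
\bigl([X(1),Y(1)],Z(1)\bigr)
=\int\bigl(\xi_\fs,[Y,Z]\bigr)+\int\bigl(\eta_\fs,[Z,X]\bigr)
+\int\bigl(\zeta_\fs,[X,Y]\bigr).
\]
By (P4) and~\eqref{eq:var}, this is~\eqref{eq:Adouble}.
\end{proof}

\section{The canonical $\ell$-matrix}\label{sec:can}

We now prove the main theorem of~\cite{PP}. For $p\in\fs$, we write $a$
for the operator $\ad_p$ on $\fd$, and we set
\[
B_p=\pr_\fg e^{-a}|_\fg\colon\fg\to\fg,\qquad F(x)=\coth x-\frac1x .
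\]

\begin{thm}[{\cite[Theorem~6.1]{PP}}]\label{th:main}
Let $\G$ be canonically compatible with $\fg=\fl\oplus\fm$. Let $U$ be the
set of $p\in\fs$ such that $B_p$ is invertible and $a|_\fk$ has no
eigenvalue in $\pi\sqrt{-1}\,(\mathbb Z\setminus\{0\})$. Then $U$ is an
open neighbourhood of $0$, invariant under the coadjoint action, and
\begin{equation}\label{eq:lcan}
\lcan_p(\alpha+\nu)=F(a|_\fk)\,\alpha-B_p^{-1}\pr_\fg e^{-a}\nu
\qquad(\alpha\in\fs,\ \nu\in\fn)
\end{equation}
is an analytic dynamical $\ell$-matrix on $U$. It satisfies $\lcan_0=0$,
$\lcan_p\fs\subset\fl$ and $\lcan_p\fn\subset\fm$.
\end{thm}

The first term of~\eqref{eq:lcan} is the Alekseev--Meinrenken $r$-matrix
of $(\fl,[\,,\,],0,\pr_\fl^{\otimes3}\varphi)$. Every function that we
apply to $a|_\fk$ is the quotient of an entire function by $(\sinh x)/x$,
and the latter function of $a|_\fk$ is invertible for $p\in U$. The
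resulting operators are therefore analytic in $p$. Since $a$ exchanges
$\fl$ and $\fs$, the even functions map $\fs$ to $\fs$ and the odd ones
map $\fs$ to $\fl$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $l=\lcan$. It is clear that $U$ is open, that $0\in U$ and that
$l_0=0$. For $z\in\fl$, the automorphism $g=e^{\tau\ad_z}$ of $\fd$
preserves the summands of~\eqref{eq:four}, and $\ad_{gp}=gag^{-1}$. Hence
$U$ is invariant and $l_{gp}=gl_pg^{-1}$. The derivative of this relation
at $\tau=0$ is~\eqref{B}.

Since $F$ is odd, $l_p\fs\subset\fl$. The maps $e^{-a}$ and $\pr_\fg$
preserve $\fk$ and $\fk^\perp$. Thus $B_p$ preserves $\fl$ and $\fm$, and
$l_p\fn\subset\fm$.

By Proposition~\ref{pr:paths}, it remains to find a system of paths. For
$\alpha\in\fs$ and $\nu\in\fn$, take $X^{\alpha+\nu}=X^\alpha+X^\nu$,
where
\[
X^\alpha(t)=f_t(a|_\fk)\,\alpha,\qquad
f_t(x)=\frac{e^{tx}}{\sinh x}-\frac1x,\qquad
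X^\nu(t)=e^{(t-1)a}(\nu+l_p\nu).
\]
Conditions (P1)--(P4) for $X^\alpha$ are, in this order, the four
observations
\[
\partial_tf_t=xf_t+1,\qquad
f_0\text{ is odd},\qquad
\int_0^1f_t\,\dd t=\frac{\cosh x-1}{x\sinh x}\text{ is even},\qquad
f_1=1+F.
\]
The path $X^\nu$ obviously satisfies (P1) and (P4). It stays in
$\fk^\perp$, which gives (P3). The definition of $l_p\nu$ says that
$\pr_\fg X^\nu(0)=0$, so $X^\nu(0)\in\fg^*\cap\fk^\perp=\fn$, which gives
(P2).
\end{proof}

\begin{exmp}[The Alekseev--Meinrenken theorem]
The proof only uses the invertibility of $B_p$ on $\fm$, so for $\fm=0$
the condition on $B_p$ can be dropped. Let $\fq$ be a quadratic Lie
algebra, and let $\fd=\fq\oplus\fq$ carry the difference of the two forms.
Take for $\fg=\fl$ the diagonal and for $\fg^*$ the antidiagonal. If both
are identified with $\fq$ by the first projection, then
$\lcan_p=F(\ad_p)$. We recover the Alekseev--Meinrenken theorem on the
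whole domain of $F(\ad_p)$.
\end{exmp}

Condition~\eqref{H2} served only to put the paths in closed form. Without
it, they are found by solving a linear system. Define
$M_p\colon\fh\to\fh$ by
\[
M_ph=\pr_\fl\int_0^1e^{ta}h\,\dd t+\pr_\fn e^ah ,
\]
and let $V=\{p\in\fs\mid\det M_p\neq0\}$. Under~\eqref{H1} this open set
is invariant, and it contains $0$ because $M_0$ is the identity.

\begin{prop}[cf.~\cite{P}]\label{pr:general}
Assume~\eqref{H1}. There is a unique map $l$ on $V$ which has a system of
paths. It is an analytic dynamical $\ell$-matrix, with $l_0=0$ and
$l_pp=0$.
\end{prop}

\begin{proof}
The solutions of (P1) and (P2) are the paths
$X(t)=e^{ta}h+\frac{e^{ta}-1}{a}\xi_\fs$ with $h\in\fh$. The conditions
$\pr_\fl\int X=0$ and $\pr_\fn X(1)=\xi_\fn$ prescribe $M_ph$. They
therefore determine a unique path $X^\xi$, linear in $\xi$ and analytic in
$p\in V$. For $z\in\fl$ we have $[z,p]\in\fs$, so integrating (P1) gives
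\[
\bigl(z,X^\xi(1)\bigr)=\Bigl([z,p],\int X^\xi\Bigr)+(z,\xi_\fs)
=(z,\xi_\fs).
\]
Hence $X^\xi(1)-\xi$ lies in $\fg$, and (P4) defines $l_p$.
Proposition~\ref{pr:paths} gives skew-symmetry and~\eqref{A}. Uniqueness
gives $l_{gp}=gl_pg^{-1}$ for $g=e^{\tau\ad_z}$, hence~\eqref{B}. It also
gives $X_0^\xi(t)=t\xi_\fs+\xi_\fn$ and $X_p^p(t)=tp$, so that $l_0=0$ and
$l_pp=0$.
\end{proof}

By~\cite[Proposition~2.2]{P}, at most one formal dynamical $\ell$-matrix
satisfies $l_0=0$ and $l_pp=0$. The solution above is therefore Pujol's
canonical $\ell$-matrix.

\section{Trivialization and duality}\label{sec:dual}

In this section we keep the hypotheses of Theorem~\ref{th:main}, and we
write $l=\lcan$. We derive the duality theorem of~\cite{PP} from the
system of paths constructed above.

\subsection{The Lie bialgebroid of a dynamical $\ell$-matrix}
Let $G$ be the simply connected group of $\fg$. Any dynamical
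$\ell$-matrix makes $U\times G\times U$ a Poisson groupoid, whose Lie
bialgebroid $(A,N)$ is as follows (see~\cite{LP}; we use the conventions
of~\cite[\S\S7.1--7.3]{PP}). The algebroid $A=U\times\fs\times\fg$ is the
trivial one, with anchor $(\alpha,x)\mapsto\alpha$ and bracket
\[
[(\alpha,x),(\alpha',x')]
=\bigl(\partial_\alpha\alpha'-\partial_{\alpha'}\alpha,\
\partial_\alpha x'-\partial_{\alpha'}x+[x,x']\bigr).
\]
The dual bundle $N=U\times\fl\times\fg^*$ has anchor
$(z,\xi)\mapsto\xi_\fs-[p,z]$. If $\alpha$ and $\alpha'$ are the anchors
of two sections $(z,\xi)$ and $(z',\xi')$, their bracket is
\begin{equation}\label{eq:N}
\begin{split}
\Bigl(&\partial_\alpha z'-\partial_{\alpha'}z-[z,z']
+\la\xi,\dd l(\cdot)\xi'\ra,\\
&\qquad\partial_\alpha\xi'-\partial_{\alpha'}\xi
-\pr_{\fg^*}[z+\xi+l\xi,\,z'+\xi'+l\xi']\Bigr).
\end{split}
\end{equation}
By definition, a \emph{dual} of this Poisson groupoid is a Poisson
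groupoid with connected, simply connected source fibres and with Lie
bialgebroid $(N,-A)$. Here $-A$ is $A$ with the opposite anchor and
bracket.

\subsection{Trivialization}
Let $A^\star=U\times\fs\times\fh$ be the trivial Lie algebroid with vertex
algebra $\fh$. The \emph{path of} $(\alpha,h)\in A^\star_p$ is the path
$X$ with constant forcing term $\alpha$ and with $X(0)=-h$. We set
\begin{equation}\label{eq:T}
T_p(\alpha,h)=\Bigl(\pr_\fl\int X,\ \pr_{\fg^*}X(1)\Bigr)\in N_p .
\end{equation}

\begin{thm}[{\cite[Theorem~7.3]{PP}}]\label{th:triv}
The map $T\colon A^\star\to N$ is an isomorphism of Lie algebroids.
\end{thm}

\begin{proof}
Let $(z,\xi)\in N_p$. The path $z+X^\xi$ starts in $\fh$ and has constant
forcing term $\xi_\fs-[p,z]$, so it is the path of an element of
$A^\star_p$. By (P3) and (P4), $T_p$ sends this element to $(z,\xi)$. Thus
$T_p$ is onto. It is then bijective, since the dimensions agree, and it
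preserves the anchors.

Take two sections $(\alpha,h)$ and $(\alpha',h')$ of $A^\star$, with paths
$X=z+X^\xi$ and $X'=z'+X^{\xi'}$, and put
\[
W=\partial_\alpha X'-\partial_{\alpha'}X-[X,X'].
\]
By Lemma~\ref{lm:rules}, $W$ has forcing term
$\partial_\alpha\alpha'-\partial_{\alpha'}\alpha$. It starts at
$-(\partial_\alpha h'-\partial_{\alpha'}h+[h,h'])$, so it is the path of
the bracket of the two sections. By (P4), $\pr_{\fg^*}W(1)$ is the second
component of~\eqref{eq:N}. By (P3), and because $\pr_\fl$ commutes with
$\ad_\fl$,
\[
\pr_\fl\int W=\partial_\alpha z'-\partial_{\alpha'}z-[z,z']
-\pr_\fl\int[X^\xi,X^{\xi'}].
\]
By~\eqref{eq:var} and the skew-symmetry of $l$, this is the first
component of~\eqref{eq:N}.
\end{proof}

Substituting $X(t)=\frac{e^{ta}-1}{a}\alpha-e^{ta}h$ in~\eqref{eq:T} gives
the formula for $T$ stated in~\cite{PP}.

\subsection{Duality}
The \emph{dual} $\G^\star$ of $\G$ (see~\cite[Definition~7.4]{PP}) is the
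Lie quasi-bialgebra on $\fh$ defined by the Lie algebra $\fd$, the
isotropic complement $\fs\oplus\fm$ of $\fh$, and the form $-(\,,\,)$. The
change of sign of the form is the operation called inversion in~\cite{PP}:
it changes the sign of the cocycle and fixes the associator. We give $\fh$
the reductive decomposition $\fl\oplus\fn$.

Passing from $\G$ to $\G^\star$ thus exchanges $\fm$ with $\fn$, and $\fg$
with $\fh$. The linear form on $\fl$ which was represented by $p\in\fs$ is
now represented by $-p$. By Lemma~\ref{lm:hyp}, $\G^\star$ is canonically
compatible with its reductive decomposition.

The domain $U\subset\fl^*$ is the same for $\G$ and $\G^\star$. Indeed,
the spectral condition is unchanged, and $B_p$ is replaced by
$\pr_\fh e^a|_\fh$. Both operators equal $\cosh a$ on $\fl$, and their
restrictions to $\fm$ and to $\fn$ are transposes of each other. Let
$G^\star$ be the simply connected group of $\fh$. The canonical
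$\ell$-matrix of $\G^\star$ makes $U\times G^\star\times U$ a Poisson
groupoid, and we write $(A^\star,N^\star)$ for its Lie bialgebroid.

\begin{thm}[{\cite[Theorem~7.5]{PP}}]\label{th:dual}
The map $T$ is an isomorphism of Lie bialgebroids from $(A^\star,N^\star)$
to $(N,-A)$. Consequently, over each connected component of $U$, the
source-simply-connected covering of $U\times G^\star\times U$ is a dual of
the Poisson groupoid $U\times G\times U$.
\end{thm}

\begin{proof}
Theorem~\ref{th:triv}, applied to $\G^\star$, gives an isomorphism of Lie
algebroids $T^\star\colon A\to N^\star$. We must show that $-T^*$ is an
isomorphism of Lie algebroids from $A$ to $N^\star$, where $T^*$ is the
transpose of $T$. It suffices to prove that $-T^*=T^\star$.

Let $X$ be the path of $(\alpha,h)\in A^\star_p$, and let
$(\beta,x)\in A_p$. The path of $(\beta,x)$ relative to $\G^\star$ solves
$\dot Z=-[p,Z]-\beta$ with $Z(0)=-x$. The reversed path $Y(t)=Z(1-t)$ has
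forcing term $\beta$, and $Y(1)=-x$. Recalling that $\G^\star$ uses the
form $-(\,,\,)$, we read off from~\eqref{eq:T} that
\begin{align*}
\bigl\la T_p(\alpha,h),(\beta,x)\bigr\ra
&=\int(X,\beta)+\bigl(X(1),x\bigr)
=\int(X,\beta)-\bigl(X(1),Y(1)\bigr),\\
\bigl\la T^\star_p(\beta,x),(\alpha,h)\bigr\ra
&=\int(\alpha,Y)-\bigl(h,Y(0)\bigr)
=\int(\alpha,Y)+\bigl(X(0),Y(0)\bigr).
\end{align*}
The sum of these two lines is zero by~\eqref{eq:green}, so $-T^*=T^\star$.
The last assertion follows because a covering has the same Lie
bialgebroid.
\end{proof}

\begin{rem}
Apart from the comparison of the domains, the proofs of
Theorems~\ref{th:triv} and~\ref{th:dual} use only~\eqref{H1} and the
existence of systems of paths. They therefore apply to the
$\ell$-matrices of Proposition~\ref{pr:general} for $\G$ and $\G^\star$,
on the intersection of their domains. This recovers the duality
established in~\cite{P} without~\eqref{H2}.
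\end{rem}

\begin{thebibliography}{99}

\bibitem{ABM}
A.~Alekseev, H.~Bursztyn and E.~Meinrenken,
\emph{Pure spinors on Lie groups},
Ast\'erisque \textbf{327} (2009), 131--199.

\bibitem{AM00}
A.~Alekseev and E.~Meinrenken,
\emph{The non-commutative Weil algebra},
Invent. Math. \textbf{139} (2000), 135--172.

\bibitem{AM03}
A.~Alekseev and E.~Meinrenken,
\emph{Clifford algebras and the classical dynamical Yang--Baxter equation},
Math. Res. Lett. \textbf{10} (2003), 253--268.

\bibitem{AMn}
A.~Alekseev and P.~Mn\"ev,
\emph{One-dimensional Chern--Simons theory},
Comm. Math. Phys. \textbf{307} (2011), 185--227; arXiv:1005.2111.

\bibitem{BFP}
J.~Balog, L.~Feh\'er and L.~Palla,
\emph{Chiral extensions of the WZNW phase space, Poisson--Lie symmetries
and groupoids},
Nuclear Phys. B \textbf{568} (2000), 503--542.

\bibitem{CGM}
A.~Cabrera, M.~Gualtieri and E.~Meinrenken,
\emph{Dirac geometry of the holonomy fibration},
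Comm. Math. Phys. \textbf{355} (2017), 865--904.

\bibitem{D}
V.~G.~Drinfeld,
\emph{Quasi-Hopf algebras},
Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem{EE}
B.~Enriquez and P.~Etingof,
\emph{Quantization of Alekseev--Meinrenken dynamical $r$-matrices},
arXiv:math/0302067.

\bibitem{ES}
P.~Etingof and O.~Schiffmann,
\emph{On the moduli space of classical dynamical $r$-matrices},
Math. Res. Lett. \textbf{8} (2001), 157--170.

\bibitem{EV}
P.~Etingof and A.~Varchenko,
\emph{Geometry and classification of solutions of the classical dynamical
Yang--Baxter equation},
Comm. Math. Phys. \textbf{192} (1998), 77--120.

\bibitem{FP}
L.~Feh\'er and B.~G.~Pusztai,
\emph{A note on a canonical dynamical $r$-matrix},
J. Phys. A \textbf{34} (2001); arXiv:math/0109082.

\bibitem{LP}
L.-C.~Li and S.~Parmentier,
\emph{On dynamical Poisson groupoids I},
Mem. Amer. Math. Soc. \textbf{174} (2005); arXiv:math/0209212.

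\bibitem{LX}
Z.-J.~Liu and P.~Xu,
\emph{Dirac structures and dynamical $r$-matrices},
Ann. Inst. Fourier \textbf{51} (2001), 835--859.

\bibitem{PP}
S.~Parmentier and R.~Pujol,
\emph{Quasi-bialgebras and dynamical $r$-matrices},
arXiv:math/0407382.

\bibitem{P}
R.~Pujol,
\emph{Bidynamical Poisson groupoids},
arXiv:math/0610379.

\end{thebibliography}

\end{document}
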